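# Beth companions of varieties of commutative monoids: a short proof via divisibility

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carai, Kurtzhals and Moraschini proved that a variety of commutative monoids has a Beth companion if and only if it has the strong epimorphism surjectivity property, if and only if it consists of inverse monoids. We give a short proof from the definitions. The key observation is that the divisibility relation of a commutative monoid $D$ is the image of an endomorphism of $D\times D$, so it remains a subalgebra when implicit operations are added. In a Beth companion it must then be closed under the partial operation $x^2/y$, and this forces $a^2$ to divide $a$.

## 1. Introduction

A commutative monoid $A$ is *inverse* if $a\in a^2A$ for every $a\in A$. A variety of commutative monoids is *inverse* if all its members are. The other definitions are recalled in Section 2.

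**Theorem** (Carai, Kurtzhals and Moraschini [1, Thm. 6.1]). *For a variety $\mathsf K$ of commutative monoids, the following are equivalent:*

1. *$\mathsf K$ has a Beth companion;*
2. *$\mathsf K$ has the strong epimorphism surjectivity property;*
3. *$\mathsf K$ is inverse.*

*In this case $\mathsf K$ is its own Beth companion.*

### Previous work

The variety of all commutative monoids was shown to have no Beth companion in [2, Thm. 14.1]. To my knowledge, the only previous proof of the full theorem is the one in [1]. Its difficult implication, (1)⇒(3), uses:

- Head's classification of the varieties of commutative monoids;
- theorems of Mal'cev and Grillet on finitely generated subdirectly irreducible commutative semigroups;
- an extension of Isbell's Zigzag Theorem [6] to all varieties of commutative monoids;
- results of [2] on dominion bases and on interpolation by extendable operations.

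It concludes with an analysis of zigzags of minimal length in a subdirectly irreducible extension of a nine-element monoid. The implication (3)⇒(2) is deduced there from the extended Zigzag Theorem and the theorem of Howie and Isbell that inverse semigroups are absolutely closed [5, Thm. 2.3].

Di Liberti and Reggio [3] show that the category of all commutative monoids has no Beth companion in their categorical sense. That is a different notion, which we do not consider here.

### What is new

The contribution is a new proof of (1)⇒(3). Proposition 3 replaces the machinery above with one endomorphism and one evaluation of a binary partial operation. It treats all varieties at once, with no case distinctions, and it also applies to quasivarieties (Corollary 6).

We prove the other implications directly too, so no result from the literature is assumed. Lemmas 1 and 2 are routine and known from [2]. Proposition 5 is essentially the commutative case of the Howie–Isbell theorem.

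Three ideas are borrowed:

- The operation $x^2/y$ is the shortest nontrivial Isbell zigzag with two arguments identified. That zigzag is also the obstruction used in [1].
- Exploiting the fact that a commutative multiplication is a homomorphism is familiar from the Eckmann–Hilton argument [4].
- The monoid $C$ in Proposition 5 is the tensor product $B\otimes_A B$, whose use for such questions goes back to Stenström [7].

## 2. Definitions

We follow [1]. Let $\mathsf M$ be a class of algebras in a common language, closed under subalgebras.

An $n$-ary *implicit operation* $f$ of $\mathsf M$ assigns to each $A\in\mathsf M$ a partial function $f^A$ from $A^n$ to $A$, subject to two conditions. The graphs of the $f^A$ are defined by a single first-order formula. Also, every homomorphism $h\colon A\to B$ between members of $\mathsf M$ preserves $f$: if $f^A(\bar a)=b$, then $f^B(h(\bar a))$ is defined and equals $h(b)$.

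The operation $f$ is *pp definable* if the formula can be chosen to be an existentially quantified conjunction of equations. It is *extendable* if, for all $A\in\mathsf M$ and $\bar a\in A^n$, the value $f^B(\bar a)$ is defined in some extension $B\in\mathsf M$ of $A$.

(In [1, §5], "$\bar a\in A^n$" is misprinted as "$\bar a\in\operatorname{dom}(f^A)$", which would make the condition vacuous. The introduction of [1] asks for an extension on which $f$ is total. For varieties this is equivalent to our wording, by Lemma 1.)

The class $\mathsf M$ has:

- the *strong Beth definability property* if every value $f^B(\bar a)$ of an implicit operation of $\mathsf M$ equals $t^B(\bar a)$ for some term $t$, that is, lies in the subalgebra of $B$ generated by $\bar a$;
- the *strong epimorphism surjectivity property* if, for all $A\le B\in\mathsf M$ and $b\in B\setminus A$, there are homomorphisms $g,h\colon B\to C$ with $C\in\mathsf M$ that agree on $A$ and differ at $b$.

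Now let $\mathsf K$ be a variety and $\mathcal F$ a set of extendable, pp definable implicit operations of $\mathsf K$. Call $D\in\mathsf K$ *$\mathcal F$-total* if $f^D$ is total for every $f\in\mathcal F$. In that case write $D[\mathcal F]$ for $D$ with these operations added. The *pp expansion* $\mathsf K_{\mathcal F}$ is the class of all subalgebras of the algebras $D[\mathcal F]$. It is a *Beth companion* of $\mathsf K$ if it has the strong Beth definability property.

**Lemma 1.** *Every $A\in\mathsf K$ has an $\mathcal F$-total extension in $\mathsf K$.*

*Proof.* Well-order the pairs $(f,\bar a)$, where $f\in\mathcal F$ and $\bar a$ is a tuple from $A$ of the appropriate length. For each pair in turn, extend the current algebra within $\mathsf K$ so that $f(\bar a)$ is defined, taking unions at limit stages. Unions of chains stay in $\mathsf K$, and defined values stay defined because inclusions are homomorphisms. This gives an extension $A'\in\mathsf K$ in which every $f\in\mathcal F$ is defined on all tuples from $A$. The union of $A\le A'\le A''\le\cdots$ is $\mathcal F$-total. ∎

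**Lemma 2.** *The strong epimorphism surjectivity property implies the strong Beth definability property.*

*Proof.* Let $b=f^B(\bar a)$, and let $A\le B$ be generated by $\bar a$. If homomorphisms $g,h\colon B\to C$ in the class agree on $A$, then
$$g(b)=f^C(g(\bar a))=f^C(h(\bar a))=h(b).$$
Hence $b\in A$. ∎

## 3. A Beth companion forces inverses

**Proposition 3.** *Let $\mathsf K$ be a variety of commutative monoids with a Beth companion $\mathsf K_{\mathcal F}$. Then every $\mathcal F$-total $D\in\mathsf K$ is inverse.*

*Proof.* Define a partial operation $q(x,y)$, to be thought of as $x^2/y$, by
$$q(x,y)=z\iff \exists w\,(x=wy\ \wedge\ z=wx).$$
It is single-valued in every commutative monoid, since $x=wy=w'y$ implies $wx=ww'y=w'x$. Homomorphisms preserve the defining formula. So $q$ is an implicit operation of $\mathsf K_{\mathcal F}$.

The monoid $E=D\times D$ belongs to $\mathsf K$. It is $\mathcal F$-total, because the pp formula defining any $f\in\mathcal F$ can be satisfied coordinate by coordinate. By commutativity,
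$$\sigma(u,v)=(u,uv)$$
is a monoid endomorphism of $E$. It therefore preserves every $f\in\mathcal F$, so its image
$$R=\{(u,uv):u,v\in D\},$$
the divisibility relation of $D$, is a subalgebra of $E[\mathcal F]$.

Let $a\in D$. Both $(a,a)$ and $(1,a)$ lie in $R$. In $E[\mathcal F]$, the witness $w=(a,1)$ gives
$$q\big((a,a),(1,a)\big)=(a^2,a).$$
By the strong Beth definability property, $(a^2,a)\in R$. That is, $a\in a^2D$. ∎

**Corollary 4.** *A variety $\mathsf K$ of commutative monoids with a Beth companion is inverse.*

*Proof.* Let $a\in A\in\mathsf K$. Collapse the ideal $I=a^2A$ to a point, obtaining the Rees quotient $A/I\in\mathsf K$. The image $c$ of $a$ satisfies $c^2=c^3$.

By Lemma 1 and Proposition 3, $A/I$ is a submonoid of a commutative inverse monoid. There $c=c^2d$ for some $d$, and so
$$c=c^2d=c^3d=c\,(c^2d)=c^2 .$$
Thus $a$ and $a^2$ have the same image in $A/I$. Since $a^2\in I$, we get $a\in I=a^2A$. ∎

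## 4. The converse

**Proposition 5.** *An inverse variety $\mathsf K$ of commutative monoids has the strong epimorphism surjectivity property.*

*Proof.* Let $A\le B\in\mathsf K$ and $b\in B\setminus A$. Let $\sim$ be the equivalence relation on $B\times B$ generated by
$$(xa,y)\sim(x,ay)\qquad(x,y\in B,\ a\in A).$$
Multiplying both sides of a generating pair by an element of $B\times B$ gives another generating pair. So $\sim$ is a congruence, and $C=(B\times B)/{\sim}$ belongs to $\mathsf K$. The homomorphisms $g,h\colon B\to C$ given by
$$g(x)=[(x,1)],\qquad h(x)=[(1,x)]$$
agree on $A$. To see that they differ at $b$, consider
$$S=\{(x,y)\in B\times B:\ xy=b\ \text{ and }\ b\in xA\}.$$
This set contains $(b,1)$ but not $(1,b)$. It therefore suffices to show that $S$ is a union of $\sim$-classes, that is,
$$(xa,y)\in S\iff(x,ay)\in S\qquad(x,y\in B,\ a\in A).$$

Both sides require $xay=b$, so assume this. We must show that $b\in xaA$ if and only if $b\in xA$. The forward direction holds because $xaA\subseteq xA$. For the converse, use that $A$ is inverse to choose $a'\in A$ with $a=a^2a'$. Then
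$$b=xay=xa^2a'y=b\,aa' ,$$
so $b\in xA$ implies $b\in xA\,aa'\subseteq xaA$. ∎

**Proof of the Theorem.** Corollary 4 is (1)⇒(3), and Proposition 5 is (3)⇒(2). If (2) holds, then $\mathsf K=\mathsf K_\varnothing$ is its own Beth companion by Lemma 2. This gives (2)⇒(1) and the final assertion. ∎

A Beth companion may equivalently be defined as a pp expansion with the strong epimorphism surjectivity property [1, §6]. Our proof covers that wording without appeal to the equivalence: (2)⇒(1) is then immediate, and (1)⇒(3) follows from Lemma 2 and Corollary 4.

## 5. A consequence for quasivarieties

The definitions of Section 2 apply unchanged to quasivarieties. Lemma 1 and Proposition 3 use closure under unions of chains and under products, but not under quotients. Their proofs therefore give the following.

**Corollary 6.** *If a quasivariety $\mathsf K$ of commutative monoids has a Beth companion, then every member of $\mathsf K$ embeds in an inverse member of $\mathsf K$.*

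For example, the quasivariety generated by $(\mathbb N,+,0)$ has no Beth companion. Written multiplicatively, its members are cancellative and satisfy $xy=1\Rightarrow x=1$. Hence $a=a^2b$ implies $1=ab$ and then $a=1$. So its inverse members are trivial, and $\mathbb N$ embeds in none of them. By contrast, the larger quasivariety of all cancellative commutative monoids has the variety of Abelian groups as a Beth companion [2, Thm. 11.9(i)].
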